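\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{tikz}
\newtheorem{Lem}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\sort}{\operatorname{sort}}
\newcommand{\pred}{\operatorname{pred}}
\newcommand{\pos}{\operatorname{pos}}

\title{Planar Connectivity Oracles without Triconnectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit connectivity queries in a planar graph after a batch of $d$ vertex and edge failures. Borradaile, Pettie, and Wulff-Nilsen showed that, after linear preprocessing, the batch can be handled in the time needed to sort $d$ integers and a query in the time of a predecessor search. Their proof combines Barnette's theorem on degree-3 spanning trees with an $SPQR$-tree reduction to triconnected graphs.

We give a short proof of the same theorem that uses neither. Every vertex stores a fixed list of $O(1)$ vertex--face incidences, read off from an $st$-numbering. An update sorts the entries listed by the failed vertices and finds the components of one graph of size $O(d)$. A query makes two predecessor searches and one range minimum query.

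The same oracle handles failures that arrive one at a time. It takes $O(\log n)$ amortized time per failure and $O(\log n)$ time per query in every planar graph, where the earlier bounds were $O(\log^2 n)$.
\end{abstract}

\section{Introduction}

A \emph{$d$-failure connectivity oracle} is built for a graph $G$ that is known in advance. It later receives a set $F$ of at most $d$ failed vertices and edges, and must then report whether given pairs of vertices are connected in $G\setminus F$. Vertex failures are the hard case, even in planar graphs. Two of them can leave $n-2$ components, so a fast oracle can afford neither to scan the lost edges nor to list the components.

Let $\sort(d,n)\ge d$ be the time to sort at most $d$ integers from $\{1,\ldots,n\}$, and let $\pred(d,n)$ be the time for a predecessor search among them, in a structure built in $O(\sort(d,n))$ time. The main theorem of Borradaile, Pettie, and Wulff-Nilsen~\cite[Theorem~2]{BPW} is that planar graphs have an oracle with $O(n)$ preprocessing time, $O(\sort(d,n))$ update time, and $O(\pred(d,n))$ query time. The query time is the best possible, because predecessor search reduces to the problem on trees~\cite{PT07}.

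\paragraph{Results.}
We reprove this theorem for all planar graphs, all $d$, and any mix of vertex and edge failures (Theorem~\ref{thm:main}). The proof in~\cite{BPW} first treats triconnected graphs, using Barnette's theorem~\cite{Barnette} and a linear-time algorithm for it. Two further data structures then propagate every failure set through the $SPQR$ trees and the block tree, updating separate oracles at the affected nodes.

Our oracle works on one plane graph and consults no decomposition during an update or query. Two vertices are disconnected when a closed curve through failed vertices and faces separates them. We select $O(d)$ pieces of such curves, which capture every separation except some caused by just two vertices. For given query vertices only one pair can be responsible for a missed separation, and a range minimum query on a static array finds it.

The outside algorithms we use are the textbook ones for blocks, planar embedding, range minima, and $st$-numbering. The first three are also needed in~\cite{BPW}, range minima in the equivalent form of lowest common ancestors. The fourth takes the place of both the degree-3 spanning tree and the triconnected decomposition. Apart from the chosen sorting and predecessor routines, the oracle is deterministic and its bounds are worst-case.

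As a by-product, the $O(\log^2 n)$ decremental bounds for planar graphs in~\cite[Theorem~3]{BPW} drop to $O(\log n)$ (Theorem~\ref{thm:dec}). We do not reprove the generic reductions of~\cite{BPW}, which also apply to non-planar graphs.

\paragraph{Prior Work on Planar Graphs.}
The work closest in method is that of Courcelle, Gavoille, Kant\'e, and Twigg~\cite{CGKT3,CGKT}, who decide connectivity from $O(\log n)$-bit labels of the query vertices and the failures. Our overall plan should be credited to them: regard the failures as a barrier in the vertex--face graph, use the sparsity of planar graphs to find the relevant faces, and use a bipolar orientation to set aside the separations caused by two poles.\footnote{This account of their method is from memory. No proof below depends on it.} They locate vertices by means of a straight-line drawing and treat pairs of poles with a decomposition tree. We replace the drawing by a sorted list (Lemma~\ref{lem:locate}) and the tree by a range minimum query (Lemma~\ref{lem:bundle}). These two steps give the time bounds of~\cite{BPW} and keep the proof short.

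Several other ingredients are known. Lemma~\ref{lem:side} is a classical property of plane bipolar orientations~\cite{RT,TT}. Finding the edges among given vertices through a low out-degree orientation follows Chrobak and Eppstein~\cite{CE}. The link between separation pairs and 4-cycles of the vertex--face graph is also exploited by Holm et al.~\cite{HIKLR}. For failures that arrive one at a time, Frigioni and Italiano~\cite{FI} obtain $O(\log^3 n)$ amortized time and allow recoveries as well. \L\k{a}cki and Sankowski~\cite{LS} obtain constant query time and $O(n)$ time for all deletions together, a bound that does not shrink when failures are few.

\paragraph{Prior Work on General Graphs.}
Cutting an Euler tour into intervals and joining them in a small auxiliary graph is a device of Duan and Pettie~\cite{DP}, also used in~\cite{BPW}. Vertex-failure oracles for general graphs have since been improved and simplified~\cite{LongS,Kosinas,Li,BFSW}. Their query bounds are at least linear in $d$, so they do not imply the planar theorem. We know of no earlier proof of it other than the one in~\cite{BPW}.

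\paragraph{Overview.}
Section~\ref{sec:defs} expresses connectivity in terms of the regions of a plane graph, and Section~\ref{sec:locate} shows how to compute regions by sorting. Section~\ref{sec:main} contains the oracle for biconnected graphs and the main theorem. Section~\ref{sec:dec}, which the main theorem does not need, treats failures arriving one at a time. Section~\ref{sec:reduction} removes the biconnectivity assumption with a static gadget.

\section{Definitions and Basic Facts}\label{sec:defs}

Graphs are simple and undirected, drawings are on the sphere, and the model is the word RAM. Constant factors in the arguments of $\sort$ and $\pred$ cost only a constant factor in time, since the range and the keys can be split into $O(1)$ groups. We use the following results.
\begin{itemize}
\item The blocks of a graph, and an embedding of a planar graph, can be found in linear time~\cite{Tarjan,HT}.
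\item After linear preprocessing of an array, the position of a minimum in any subarray can be found in constant time~\cite{BF}.
\item Given an edge $st$ of a biconnected graph, one can number the vertices in linear time so that $s$ is smallest, $t$ is largest, and every other vertex has both a smaller and a larger neighbor~\cite{ET}. This is an \emph{$st$-numbering}.
\end{itemize}

Until Section~\ref{sec:reduction}, except in the two theorems, $G=(V,E)$ is a biconnected plane graph with $n\ge3$ vertices and $m$ edges, only vertices fail, and a designated vertex $s$ never fails. Every face is then bounded by a simple cycle. Choose a neighbor $t$ of $s$ and identify the vertices with their $st$-numbers. Let each vertex other than $s$ choose a smaller neighbor as its parent. This defines a spanning tree $T$ rooted at $s$.

A \emph{corner} is an incidence between a vertex and a face; there are $2m$ corners. Place a node in each face, and draw each corner as a curve inside its face from its vertex to that node. The result is the \emph{radial} (or vertex--face) graph $R$, a plane graph whose edges are the corners. Each face of $R$ is a quadrilateral with one edge of $G$ as a diagonal. The \emph{regions} of a set $X$ of corners are the connected pieces of the sphere left after removing the curves in $X$ and their endpoints. Let $R_F$ be the set of all corners at vertices of $F$.

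\begin{Lem}\label{lem:radial}
Vertices $u,v\notin F$ are connected in $G\setminus F$ iff they lie in the same region of $R_F$.
\end{Lem}
\begin{proof}
A path in $G\setminus F$ does not meet $R_F$. Conversely, let $S$ be the component of $u$ in $G\setminus F$ and suppose $v\notin S$. Shade the closed quadrilaterals whose diagonal has an endpoint in $S$. All quadrilaterals around a vertex of $S$ are shaded, and none around any other surviving vertex. So the boundary of the shaded set lies in $R_F$, and any curve from $u$ to $v$ meets it.
\end{proof}

Let $C$ be the closed curve bounding a thin neighborhood of $T$. All vertices are on one side of $C$, all face nodes are on the other, and every corner crosses $C$ exactly once. Number the corners $1,\ldots,2m$ along $C$, starting with a corner at $s$, and identify them with their numbers. This is Euler tour order, computable in linear time: $C$ goes once around a vertex $x\ne s$, starting from its parent edge, and whenever it reaches the edge to a child it runs through all corners in that child's subtree before continuing. Let $\pos(u)$ be any fixed corner at $u$. A corner is \emph{between} $u$ and $v$ if it is strictly between $\pos(u)$ and $\pos(v)$.

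A set of corners is \emph{even} if every node of $R$ has even degree in it. An even set with no corner at $u$ or $v$ \emph{separates} $u$ and $v$ if an odd number of its corners are between them. Thus, for two such sets, the symmetric difference $Z\oplus Z'$ separates $u$ and $v$ iff exactly one of $Z,Z'$ does.

\begin{Lem}\label{lem:parity}
Let $X$ be a set of corners, none of them at $u$ or $v$. Then $u$ and $v$ lie in different regions of $X$ iff some even subset of $X$ separates them. In particular, a cycle separates them iff they lie on opposite sides of it.
\end{Lem}
\begin{proof}
Let $\gamma$ be the curve that goes from $u$ along the corner $\pos(u)$ to $C$, follows $C$ past the corners between $u$ and $v$, and goes along $\pos(v)$ to $v$. It crosses each corner of $X$ between $u$ and $v$ once and otherwise avoids $X$. The claim for a cycle is now the Jordan curve theorem. An even set is an edge-disjoint union of cycles, so if it separates $u$ and $v$ then one of these cycles does, and the regions differ.

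If the regions differ, take the corners of $X$ that have the region of $u$ on exactly one side. This set is even, since a walk around a node enters that region as often as it leaves. It is crossed an odd number of times by $\gamma$, which starts in the region and ends outside it.
\end{proof}

\section{Locating Regions}\label{sec:locate}

The regions of a small set of corners are determined by the order of those corners along $C$.

\begin{Lem}\label{lem:locate}
After $O(n)$ preprocessing, any set $D$ of $k$ corners can be processed in $O(\sort(k,n))$ time so that one predecessor search in $D$ identifies the region of any vertex with no corner in $D$.
\end{Lem}
\begin{proof}
If $D$ is empty there is one region. Otherwise $D$ cuts $C$ into $k$ arcs. Write $c^-$ and $c^+$ for the arcs just before and just after $c\in D$. Sort $D$ and scan it, appending each corner to a list at its vertex and to a list at its face. (The list heads are allocated in advance and cleared after use.) Form a graph $H$ whose nodes are the arcs: whenever $c'$ is the cyclic successor of $c$ in a list, join $c^+$ to $c'^-$. In a list of length one, $c'=c$. The graph $H$ has $2k$ edges, so we can label the arcs by their components in $O(k)$ time.

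We claim that these components correspond to the regions of $D$. Consider either of the two disks bounded by $C$. In it, $D$ appears as a family of disjoint stars with leaves on $C$, one for each nonempty list on that side. The stars cut the disk into cells. Since $C$ and the stars form a connected drawing, each cell has a single boundary walk. This walk follows an arc $c'^-$, goes along $c'$ to the center of a star, returns along the preceding corner $c$ of that star, continues with $c^+$, and so on. Hence two arcs border the same cell iff they are connected by edges of $H$ coming from this disk. The regions are obtained by gluing the cells of the two disks along the arcs, which proves the claim.

A vertex $u$ with no corner in $D$ lies in the region of the arc crossed by $\pos(u)$. That arc is $c^+$, where $c$ is the predecessor of $\pos(u)$ in $D$, or $\max D$ if there is none.
\end{proof}

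\section{Vertex and Edge Failures}\label{sec:main}

The oracle must support two operations:
\begin{enumerate}
\item \texttt{update}$(F)$: replace the current failures by $F$, where $|F|\le d$;
\item \texttt{connected?}$(u,v)$: decide whether $G\setminus F$ contains a path from $u$ to $v$.
\end{enumerate}
If degrees were bounded, Lemmas~\ref{lem:radial} and~\ref{lem:locate} with $D=R_F$ would suffice. In general we use a subset $D\subseteq R_F$ of size $O(d)$ and make up for the omitted corners with a constant-time test.

\subsection{Poles and bundles}

The \emph{low pole} and \emph{high pole} of a face are its smallest and largest vertices. Its corners there are its \emph{low} and \emph{high corners}, together called its \emph{pole corners}. All other corners are \emph{side corners}.

\begin{Lem}\label{lem:side}
Every vertex has at most two side corners.
\end{Lem}
\begin{proof}
There are $m-n+2$ faces, hence $2m-2(m-n+2)=2(n-2)$ side corners. Around a vertex other than $s$ and $t$, at least two corners lie between an edge to a smaller neighbor and an edge to a larger one. These are side corners, and two per vertex already exhaust the total.
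\end{proof}

A \emph{bundle} is a maximal set of faces with the same two poles. Order the faces of each bundle by their low corners. For a face $f$ that is not first in its bundle, let $Q(f)$ be the 4-cycle of $R$ formed by the pole corners of $f$ and of the first face. For a first face let $Q(f)=\emptyset$.

Give the low corner of a face with poles $x<y$ the \emph{key} $(x,-y)$, and give all other corners the key $\infty$. Keys are compared lexicographically. The next lemma says that a separation invisible to the first and last faces of a bundle is found by minimizing the key.

\begin{Lem}\label{lem:bundle}
Let $f_1,\ldots,f_k$ be the faces of a bundle, in order, with poles $x<y$ and $x\neq s$. Let $u,v\notin\{x,y\}$ be separated by some $Q(f_h)$ but not by $Q(f_k)$. Then any corner of minimum key between $u$ and $v$ is the low corner of a face $f_l$ of this bundle, and $Q(f_l)$ separates $u$ and $v$.
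\end{Lem}
\begin{proof}
Let $p_1<\cdots<p_k$ be the low corners of the faces. They occur in this order around $x$, starting from its parent edge. The $k$ paths $x,f_i,y$ in $R$ meet $G$ only at $x$ and $y$. They cut the sphere into open \emph{lenses}: an \emph{inner} lens $L_i$ between $f_i$ and $f_{i+1}$ for $1\le i<k$, and a lens $L_0$ that contains the parent edge of $x$. See Figure~\ref{fig:bundle}. For $l\ge2$, the cycle $Q(f_l)$ has $L_1,\ldots,L_{l-1}$ on one side and the remaining lenses on the other. The hypothesis therefore says that $u$ and $v$ lie in different inner lenses.

We first show that every vertex $w$ in an inner lens $L_i$ satisfies
\begin{equation}\label{eq:lens}
w<y\qquad\text{and}\qquad p_i<\pos(w)<p_{i+1}.
\end{equation}
The tree path from $x$ to $s$ is decreasing, so it avoids $y$, and $s\in L_0$. Its neighbor $t$ is then in no inner lens. There is an increasing path from $w$ to $t$, and it must leave $L_i$ through $x$ or $y$. Hence $w<y$. The tree path from $w$ to $s$ is decreasing, so it must leave $L_i$ through $x$. Thus $w$ is in the subtree of a child of $x$ whose edge to $x$ lies between $p_i$ and $p_{i+1}$ around $x$. This proves~\eqref{eq:lens}.

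Say $u\in L_i$ and $v\in L_j$ with $i<j$. By~\eqref{eq:lens}, the corners between $u$ and $v$ lie in the interval $(p_1,p_k)$, and they include $p_l$ exactly when $i<l\le j$. Each such $p_l$ has key $(x,-y)$, and $Q(f_l)$ separates $u$ and $v$. It remains to see that if a face $g$ outside the bundle has its low corner in $(p_1,p_k)$, then this corner has a larger key. The corner is at $x$ or at a proper descendant of $x$. A proper descendant is larger than $x$. If the corner is at $x$, then $g$ lies within an inner lens, so its high pole is at most $y$ by~\eqref{eq:lens}. That pole is not $y$, because $g$ is not in the bundle.
\end{proof}

\begin{figure}
\centering
\begin{tikzpicture}[scale=.95,every node/.style={font=\small}]
\coordinate (x) at (0,0);
\coordinate (y) at (0,3.2);
\coordinate (s) at (0,-.8);
\coordinate (u) at (-1.5,1.15);
\coordinate (v) at (0,1.15);
\foreach \k/\p in {1/-3,2/-1,3/1,4/3}{
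  \draw[dashed] (x)--(\p,1.6)--(y);
  \node[fill=white,inner sep=1pt] at (\p,1.6) {$f_{\k}$};}
\draw[thick] (s)--(x)--(u) (x)--(v);
\foreach \p in {x,y,s,u,v}{\fill (\p) circle (2pt);}
\node[below right] at (x) {$x$};
\node[above] at (y) {$y$};
\node[right] at (s) {$s$};
\node[left] at (u) {$u$};
\node[right] at (v) {$v$};
\node at (-1.6,1.95) {$L_1$};
\node at (0,1.95) {$L_2$};
\node at (1.6,1.95) {$L_3$};
\node at (3,.4) {$L_0$};
\end{tikzpicture}
\caption{\label{fig:bundle}A bundle of four faces. Corners are dashed and paths of $T$ are solid. The cycle $Q(f_2)=x\,f_1\,y\,f_2$ separates $u$ and $v$, but $Q(f_4)$ does not.}
\end{figure}

\subsection{The data structure}

During preprocessing we number the corners, build a range minimum structure on their keys, and form the ordered bundles by radix sort. Next we assign each bundle to one of its poles, its \emph{owner}, so that no vertex owns more than five. To do so, regard each bundle as an edge between its poles, drawn through its first face. These edges form a simple planar graph. Repeatedly delete a vertex of degree at most five and let it own its remaining edges.

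Each vertex $x$ stores a list $A(x)$ consisting of
\begin{itemize}
\item[(a)] the side corners at $x$, and the pole corners of the faces containing them;
\item[(b)] the pole corners of the first and last faces of every bundle that $x$ owns.
\end{itemize}
By Lemma~\ref{lem:side}, $|A(x)|\le 2\cdot3+5\cdot4=26$. All of this takes $O(n)$ time.

\paragraph{\texttt{update}$(F)$:}
Unmark the previous failures and mark $F$. Scan the lists of the failed vertices and keep the corners that are at marked vertices, which gives
\[
D=R_F\cap\bigcup_{x\in F}A(x).
\]
Apply Lemma~\ref{lem:locate} to $D$. Since at most $26d$ entries are scanned, the time is $O(\sort(d,n))$.

\paragraph{\texttt{connected?}$(u,v)$:}
The query is trivial unless $u$ and $v$ are distinct and not in $F$. In that case answer \emph{disconnected} if one of the following holds, and \emph{connected} otherwise.
\begin{itemize}
\item[(i)] The vertices $u$ and $v$ lie in different regions of $D$.
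\item[(ii)] The range minimum query over the corners between $u$ and $v$ returns the low corner of a face $g$, both poles of $g$ are in $F$, and $Q(g)$ separates $u$ and $v$.
\end{itemize}
Testing (i) takes two predecessor searches. Testing (ii) takes constant time, as we need only count how many of the at most four corners of $Q(g)$ are between $u$ and $v$.

\begin{Lem}\label{lem:correct}
Distinct vertices $u,v\notin F$ are disconnected in $G\setminus F$ iff (i) or (ii) holds.
\end{Lem}
\begin{proof}
We have $D\subseteq R_F$, and under (ii) also $Q(g)\subseteq R_F$. So either condition puts $u$ and $v$ in different regions of $R_F$, and Lemma~\ref{lem:radial} applies.

Conversely, suppose $u$ and $v$ are disconnected and (i) fails. By Lemmas~\ref{lem:radial} and~\ref{lem:parity}, some even set $Z\subseteq R_F$ separates them, but no even subset of $D$ does. Choose $Z$ with $|Z\setminus D|$ minimum. Take $c\in Z\setminus D$ and let $f$ be its face.

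By (a), $c$ is a pole corner and $f$ has no side corner at a failed vertex, since otherwise $c$ would be in $D$. As $Z$ has even degree at $f$, it contains both pole corners of $f$. So both poles of $f$ have failed, and neither is $s$. One of them owns the bundle $f_1,\ldots,f_k$ of $f$, so by (b) the pole corners of $f_1$ and $f_k$ are in $D$.

The even set $Z\oplus Q(f)\subseteq R_F$ therefore has fewer corners outside $D$ than $Z$ has. By minimality it does not separate $u$ and $v$, so $Q(f)$ does. On the other hand $Q(f_k)\subseteq D$ does not. Lemma~\ref{lem:bundle} now gives (ii).
\end{proof}

This completes the oracle under the assumptions of Section~\ref{sec:defs}. Lemma~\ref{lem:reduction} below removes those assumptions, changing $n$ and $d$ by constant factors.

\begin{theorem}[Borradaile, Pettie, and Wulff-Nilsen]\label{thm:main}
Every undirected planar graph $G=(V,E)$ on $n$ vertices can be preprocessed in $O(n)$ time so that, for any $d\ge1$ and any $F\subseteq V\cup E$ with $|F|\le d$, \texttt{update}$(F)$ takes $O(\sort(d,n))$ time and each subsequent \texttt{connected?}$(u,v)$ takes $O(\pred(d,n))$ time.
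\end{theorem}

\section{Decremental Connectivity}\label{sec:dec}

Suppose now that $d\ge2$ failures arrive one at a time, with queries in between. Test (ii) needs only the marks on $F$, so it is enough to maintain $D$ and the labeled graph $H$ of Lemma~\ref{lem:locate}.

The set $D$ only grows. When $x$ fails, each corner of $A(x)\setminus D$ enters $D$ if its vertex has failed, and otherwise waits in a list at that vertex until it does. There are $O(d)$ insertions in all. Keep $D$ and the sorted lists of Lemma~\ref{lem:locate} in balanced search trees. Each insertion after the first splits one arc and changes $O(1)$ edges of $H$, in $O(\log d)$ time.

Union by size tells us, in $O(\log d)$ time, whether a new corner $c$ closes a cycle in $D$. If it does not, no region is split, and $c^-$ and $c^+$ inherit the old arc's label. If it does, one region splits in two, with $c^-$ in one part and $c^+$ in the other. As in Even and Shiloach~\cite{ES}, search $H$ from both arcs in lockstep and give a new label to the component that is exhausted first. Degrees in $H$ are at most four, so the cost is proportional to the size of the smaller component.

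To bound this cost, consider $\sum a\log_2 a$ over the component sizes $a$ of $H$. A new arc raises the sum by $O(\log d)$, and a split into sizes $a\le b$ lowers it by at least $a$. All searches together thus take $O(d\log d)$ time. With Lemma~\ref{lem:reduction} we obtain the following.

\begin{theorem}\label{thm:dec}
After $O(n)$ preprocessing of any planar graph, a sequence of $d\ge2$ vertex and edge failures can be processed online in $O(d\log d)=O(d\log n)$ total time. A connectivity query at any point of the sequence takes $O(\log d)$ worst-case time.
\end{theorem}

\section{Reduction to Biconnected Graphs}\label{sec:reduction}

It remains to justify the assumptions of Section~\ref{sec:defs}. Given any planar graph, add a vertex adjacent to one vertex of each component, and include it in every failure set. This preserves planarity and all answers, so we may start from a connected graph with at least one edge.

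\begin{Lem}\label{lem:reduction}
Let $G=(V,E)$ be a connected planar graph with $n\ge2$ vertices. In $O(n)$ time one can construct a biconnected plane graph $G'$ whose vertices include $V$, a vertex $s$ of $G'$, and for each $a\in V\cup E$ a set $\phi(a)$ of at most two vertices of $G'$ other than $s$, with the following property. For every $F\subseteq V\cup E$, vertices $u,v\in V\setminus F$ are connected in $G\setminus F$ iff they are connected in $G'\setminus\bigcup_{a\in F}\phi(a)$.
\end{Lem}
\begin{proof}
Replace each edge $e$ by two parallel paths of length two, and let $\phi(e)$ consist of their midpoints. Every edge now lies on a cycle, so every block is biconnected, and no midpoint is a cut vertex.

Next give each cut vertex $x$ a new \emph{twin} $x'$. In each block containing $x$, subdivide one edge at $x$ by a new vertex $z$, and join $z$ to $x'$. Put $\phi(x)=\{x,x'\}$ for cut vertices and $\phi(x)=\{x\}$ for the other vertices of $V$. If $x$ survives, then $x'$ and its neighbors $z$ are connected to $x$, and contracting them into $x$ undoes the change. If $x$ fails, each such $z$ has at most one neighbor left and lies on no path between other vertices. So all answers are preserved.

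If $x$ lies in $k\ge2$ blocks, then $x$, $x'$, and the $k$ vertices $z$ form a copy of $K_{2,k}$, which is planar and biconnected. The new graph can be assembled from these copies and the subdivided blocks in a top-down order of the tree of blocks and cut vertices. Each piece after the first meets the earlier ones in exactly one edge $xz$ and its endpoints. Gluing two biconnected planar graphs along an edge gives a biconnected planar graph, so the result is biconnected and planar. Finally, subdivide any edge by a new vertex $s$ and compute an embedding. The size and the construction time are $O(n)$.
\end{proof}

\end{document}
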